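\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\tp}{top}
\DeclareMathOperator{\spn}{span}
\newcommand{\running}{\medskip\noindent\textit{Running Example.} }

\title{Regularity of Unambiguous Counter Automata}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We solve the \emph{regularity problem} for unambiguous one-counter automata.
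Given such an automaton, with zero tests and $\eps$-moves allowed, the problem is to decide whether its language is regular.
It has long been known to be decidable for deterministic automata and undecidable for nondeterministic ones.
We show that it is decidable in the unambiguous case, and more generally for unambiguous automata with any number of nested counters.
Our method is to count the ways of completing a partial word to an accepted one.
We prove that whenever an unambiguous context-free grammar generates a regular language, these counts span a space whose dimension is bounded by a computable function of the grammar.
From this we derive a generic regularity test, which applies as soon as certain polynomial identities hold up to bounded rank.
Finally, we establish such identities for counter automata.
The problem for arbitrary unambiguous grammars remains open.
\end{abstract}

\section{Introduction}

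We study a classical decision problem of formal language theory, the \emph{regularity problem}.
Given a machine with unbounded storage, the problem is to decide whether some finite automaton accepts the same language, and if so to construct one.

The answer is known at both ends of the range of nondeterminism.
Regularity is undecidable for context-free grammars~\cite{bps}.
It is undecidable even for one-counter automata, by the undecidability of their universality problem~\cite{ibarra} and Greibach's theorem~\cite{greibach}.
On the other hand, Stearns~\cite{stearns} and Valiant~\cite{valiant} gave decision procedures for deterministic pushdown automata, and for deterministic real-time one-counter automata the problem is $\mathsf{NL}$-complete~\cite{bgj}.

Between these ends lie the \emph{unambiguous} machines, which may guess but have at most one accepting run on each word.
One can decide whether an unambiguous grammar generates a \emph{given} regular language~\cite{ss,clemente}.
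What is missing is a bound on the size of the finite automata that have to be tried.
To our knowledge no such bound was known even for one counter.
The closest positive results avoid the difficulty in one of two ways.
For unambiguous constrained (Parikh) automata~\cite{cfm} the counters are inspected only at the end of the input.
For weighted one-deterministic-counter automata~\cite{mpss} all runs on a word share the same counter value.
In our setting one prefix can lead to unboundedly many counter values, and runs that are far from regular individually can add up to a regular language.

Our starting point is an idea from the work of Fremont, Donz\'e, and Seshia on control improvisation~\cite{ci}.
To generate words that lie inside a regular language but outside an unambiguous context-free one, they never construct the complement.
Instead they count, for each prefix, the ways to complete it, and obtain the counts for the complement by subtraction.
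They use these counts one prefix at a time, as sampling probabilities.
We consider all of them together, as invariants of the states of the unknown finite automaton, and show that they confine that automaton to a computable size.

Three other ingredients have precedents.
Harju and Karhum\"aki~\cite{hk} introduced division rings of series over ordered groups into automata theory, to decide equivalence of multitape automata.
Shirshov's lemma on words~\cite{shirshov} is the standard route from a polynomial identity to finite dimension, and Restivo and Reutenauer~\cite{rr} applied it to regularity of languages.
Lemma~\ref{lem:free} is a variant of the usual hill-cutting argument for counters~\cite{vp}.

The paper contributes the following:
\begin{itemize}
\item A bound on the dimension spanned by the completion counts, valid for every unambiguous grammar that generates a regular language (Sec.~\ref{sec:counting});
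\item A generic regularity test, which needs a polynomial identity to hold only up to bounded rank (Sec.~\ref{sec:generic});
\item Decidability of regularity for unambiguous automata with one counter, or with any number of nested counters, together with a computable bound on the size of the equivalent finite automaton (Sec.~\ref{sec:counters}).
\end{itemize}
We do not settle the problem for all unambiguous grammars, and we make no attempt to optimize the bounds.

\section{Background and Problem Definition}\label{sec:background}

We begin with notation and the known results we rely on.
We then describe the counts that drive the proof, and define the automata and the problem.

\subsection{Notation}

We fix a finite nonempty alphabet $\Sigma$ and write $\eps$ for the empty word.
A \emph{polynomial} is a finite $\C$-linear combination of words, with concatenation as product.
It is \emph{homogeneous of degree $\ell$} if all its words have length $\ell$.
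The rank of an infinite matrix is the supremum of the ranks of its finite submatrices.

Let $f$ be the characteristic function of a language $L$, extended linearly to polynomials.
For a polynomial $g$ we put
\[
\rk(g)=\rank\big(f(ugv)\big)_{u,v\in\Sigma^*}.
\]
If $L$ is regular then $r=\rk(\eps)$ is finite, and $f$ has a \emph{minimal representation}~\cite[Ch.~2]{br}.
This consists of a row $\lambda$, a column $\gamma$, and a morphism $\mu$ from words to $r\times r$ matrices, such that $f(w)=\lambda\mu(w)\gamma$, the rows $\lambda\mu(u)$ span $\C^r$, and so do the columns $\mu(v)\gamma$.
It follows that $\rk(g)=\rank\mu(g)$.
A $0/1$ matrix of rank $r$ has at most $2^r$ distinct rows, so $L$ has a deterministic finite automaton (DFA) with at most $2^r$ states.

The \emph{standard polynomial} is $s_N(x_1,\dots,x_N)=\sum_\sigma\sgn(\sigma)\,x_{\sigma(1)}\cdots x_{\sigma(N)}$, where $\sigma$ ranges over the permutations of $\{1,\dots,N\}$.

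\begin{proposition}[Amitsur and Levitzki~\cite{al}]\label{prop:al}
Let $N=2k$, and let $Z_1,\dots,Z_N$ be square matrices of size at most $k$ over a commutative semiring.
Then the sum of $Z_{\sigma(1)}\cdots Z_{\sigma(N)}$ over the even permutations equals the sum over the odd ones.
\end{proposition}

The theorem is usually stated for commutative rings.
Applied to matrices of indeterminates, it equates two polynomials with coefficients in $\N$, and so it holds in every commutative semiring.

\begin{proposition}[\cite{ss}; see also \cite{clemente}]\label{prop:equal}
Given an unambiguous context-free grammar and a DFA, it is decidable whether they define the same language.
\end{proposition}

This result also rests on counting by subtraction.
One first checks that the grammar's language is contained in that of the DFA, and then that the difference of their length generating functions is zero.

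\subsection{Motivation: Counting Completions}

The sampler of~\cite{ci} asks how many words of $L$ extend a given prefix, after intersecting $L$ with a finite automaton.
We make two changes.
We fix a suffix as well as a prefix, and we let the automaton carry weights.
Given matrices $X_a\in\C^{e\times e}$ for $a\in\Sigma$, write $X_w$ for their product along a word $w$.
The \emph{completion series} of nonempty words $u,v$ is
\[
F_{u,v}(z)=\sum_{w\neq\eps} f(uwv)\,z^{|w|}X_w\ \in\ \C[[z]]^{e\times e}.
\]
When $e=1$ and every $X_a$ is $1$, the coefficient of $z^k$ is the number of ways to fill a gap of length $k$ between $u$ and $v$.
If $L$ is regular, the entries of all these series span a space of finite dimension.
Our first goal is to bound that dimension without knowing an automaton for $L$.

\subsection{Problem Definition}

\begin{definition}
An \emph{automaton with $d$ nested counters} has a finite set $Q$ of states, an initial state $q_0$, and a finite set of transitions.
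A \emph{configuration} is a pair $(q,h)$ with $q\in Q$ and $h\in\N^d$.
We write $\tp(h)$ for the largest $i$ with $h_i>0$, or $0$ if there is none.
A \emph{transition} specifies a source state, a required value $i$ of $\tp(h)$, a label in $\Sigma\cup\{\eps\}$, a target state, and one of three operations:
\begin{itemize}
\item leave the counters unchanged;
\item decrement $h_i$, provided $i\ge1$;
\item increment $h_k$, for a specified $k\ge\max(i,1)$.
\end{itemize}
A configuration is \emph{accepting} if $(q,\tp(h))$ lies in a designated set.
An \emph{accepting run} is a path from $(q_0,0)$ to an accepting configuration, and its label is the concatenation of the labels of its transitions.
The automaton is \emph{unambiguous} if no two accepting runs have the same label.
\end{definition}

For $d=1$ these are the usual one-counter automata with zero tests and $\eps$-moves.
In general they are pushdown automata whose stack always has the form $Z_1^{h_1}\cdots Z_d^{h_d}$.
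The standard conversions to a grammar and then to Chomsky normal form preserve unambiguity~\cite{harrison}.
So from an unambiguous automaton accepting $L$ we can compute an unambiguous grammar in Chomsky normal form for $L\setminus\{\eps\}$.

\running
Let $\Sigma=\{a,b\}$ and $\Theta\subseteq\Sigma$.
Our automaton has one counter and two states $p,q$.
In the initial state $p$ it reads any letter and increments.
It may instead read a letter of $\Theta$ and move to $q$.
In $q$ it reads any letter and decrements, and it accepts in $q$ when the counter is zero.
This automaton is unambiguous, and accepts the words of odd length whose middle letter is in $\Theta$.
The language is regular for $\Theta=\{a,b\}$ and not for $\Theta=\{a\}$, although the counter is used in the same way in both cases.
\medskip

Our main result is the following.
As usual, unambiguity of the input is a promise.

\begin{theorem}\label{thm:main}
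Given an unambiguous automaton with any number of nested counters, it is decidable whether its language is regular.
If it is, an equivalent DFA can be constructed, and its size is bounded by a computable function of the size of the automaton.
\end{theorem}

\section{Counting Completions}\label{sec:counting}

Throughout this section, $G$ is an arbitrary unambiguous grammar in Chomsky normal form, with $n$ nonterminals and start symbol $S$, generating $L\setminus\{\eps\}$.
We first bound the dimension spanned by the completion series.
We then deduce that every polynomial of small degree acts on the minimal representation with a minimal polynomial of small degree.

\begin{theorem}\label{thm:completions}
There is a computable function $\beta$ with the following property.
If $L$ is regular, then for any matrices $X_a\in\C^{e\times e}$ the entries of all the series $F_{u,v}$ span a $\C$-vector space of dimension at most $\beta(n,e)$.
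\end{theorem}

The individual series $F_{u,v}$ have descriptions that grow with $u$ and $v$.
The idea is to keep $u$ and $v$ symbolic, so that a single linear system of bounded size describes all of them.

\begin{proof}
Let $y_A(w)$ be the number of derivation trees of $w$ from the nonterminal $A$.
Then $y_A(\eps)=0$, and by unambiguity $y_S(w)=f(w)$ for $w\neq\eps$.
Put $M=ne^2$.

\smallskip\noindent\emph{Step 1: a curve.}
The matrices $Y_A=\sum_w y_A(w)z^{|w|}X_w$ have no constant term and satisfy
\[
Y_A=z\sum_{A\to a}X_a+\sum_{A\to BC}Y_BY_C .
\]
These are $M$ equations of degree at most $2$ in $z$ and the $M$ entries of the $Y_A$.
Their Jacobian with respect to those entries is the identity at the origin.
So the origin is a smooth point of the solution set, it lies on a unique irreducible component, and this component is a curve parametrized by our power series.
By B\'ezout's inequality~\cite{heintz} the curve has degree $\delta\le2^M$.

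Let $K\subseteq\C((z))$ be its function field, and let $W$ be the $\C$-span of $1$, $z$, and the entries of the $Y_A$.
Write $W^j$ for the span of the products of $j$ elements of $W$.
The hyperplane at infinity cuts out an effective divisor $\mathfrak D$ of degree $\delta$ on the smooth projective model of the curve.
Writing $\mathcal L$ for Riemann--Roch spaces, we have
\begin{equation}\label{eq:rr}
W^j\subseteq\mathcal L(j\mathfrak D),\qquad \dim\mathcal L(j\mathfrak D)\le j\delta+1 .
\end{equation}

\smallskip\noindent\emph{Step 2: a division ring.}
Let $\mathcal S$ be the ring of formal, possibly infinite, $\C$-linear combinations of pairs of words, with product $(u,v)(u',v')=(uu',v'v)$.
The pairs form a submonoid of the direct product of a free group and its opposite, and this group can be ordered invariantly on both sides.
Compare its elements first by total exponent sum and then by any such order.
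Only finitely many pairs have a given total length, so the pairs are well ordered.
Hence $\mathcal S$ is a subring of the Malcev--Neumann division ring $D$ of this ordered group over $\C$~\cite{neumann}.

We treat $z$ as central.
The natural map $D\otimes_\C K\to D((z))$ is injective, as one sees by expanding coefficients in a $\C$-basis of $D$.
In particular $DW^j$ is a right $D$-vector space of dimension $\dim W^j$.

\smallskip\noindent\emph{Step 3: a linear system.}
With $u,w,v$ ranging over nonempty words, define $U_A=\sum_u y_A(u)(u,\eps)$ and $V_A=\sum_v y_A(v)(\eps,v)$ in $\mathcal S$, and the following matrices over $\mathcal S[[z]]$:
\begin{align*}
P_A&=\sum_{u,w} y_A(uw)\,(u,\eps)\,z^{|w|}X_w, &
R_A&=\sum_{w,v} y_A(wv)\,(\eps,v)\,z^{|w|}X_w,\\
T_A&=\sum_{u,w,v} y_A(uwv)\,(u,v)\,z^{|w|}X_w.
\end{align*}
Thus $T_S=\sum_{u,v}(u,v)F_{u,v}$.
Classifying derivation trees by where the first production splits the word gives
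\begin{align*}
P_A&=\textstyle\sum_{A\to BC}\,(U_BY_C+U_BP_C+P_BY_C),\\
R_A&=\textstyle\sum_{A\to BC}\,(V_CY_B+Y_BR_C+V_CR_B),\\
T_A&=\textstyle\sum_{A\to BC}\,(U_BR_C+V_CP_B+P_BR_C+U_BT_C+V_CT_B).
\end{align*}
The entries of the $Y_A$ are central, so entrywise all coefficients can be written on the left of the unknowns.
The only nonlinear terms are products $p\rho$ of an entry $p$ of some $P_B$ and an entry $\rho$ of some $R_C$.
We take these products as further unknowns.
Multiplying the equation for $p$ on the right by $\rho$ gives a linear equation for $p\rho$.

So the entries of the $P_A$, $R_A$, and $T_A$ and the products $p\rho$ form a column $\mathbf y$ of length $N_0=M^2+3M$ with
\[
(1-\mathbf J)\,\mathbf y=\mathbf b,
\]
where $\mathbf J$ and $\mathbf b$ have entries in $\mathcal SW$.
The only entries of $\mathbf J$ with a nonzero coefficient at $(\eps,\eps)z^0$ are those by which the products $p\rho$ enter the equations for the $T_A$.
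The constant part of $\mathbf J$ is therefore nilpotent, and $1-\mathbf J$ is invertible over $\mathcal S[[z]]$.

Let $J$ be the least integer with $(1+1/N_0)^J>J2^M+1$.
By \eqref{eq:rr} there is some $j<J$ with $N_0\dim W^{j+1}<(N_0+1)\dim W^j$.
The map
\[
(DW^j)^{N_0}\times DW^j\to(DW^{j+1})^{N_0},\qquad(\mathbf y',s)\mapsto(1-\mathbf J)\mathbf y'-\mathbf bs
\]
is right $D$-linear, so by comparing dimensions it has a nonzero kernel.
For an element of the kernel we have $\mathbf y'=\mathbf ys$, so $s\neq0$ if the element is nonzero.
We have thus found a nonzero $s\in DW^j$ such that
\begin{equation}\label{eq:ore}
\tau s\in DW^j\quad\text{for every entry $\tau$ of $T_S$.}
\end{equation}

\smallskip\noindent\emph{Step 4: comparing poles.}
We now use the regularity of $L$.
With $\mathbf A=\sum_a\mu(a)\otimes X_a$ we have
\begin{equation}\label{eq:resolvent}
F_{u,v}=(\lambda\mu(u)\otimes I)\;z\mathbf A(1-z\mathbf A)^{-1}\,(\mu(v)\gamma\otimes I).
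\end{equation}
Hence each entry $\tau$ of $T_S$ is a \emph{finite} sum $\sum_i d_i\phi_i$, with $\phi_i\in\C(z)\subseteq K$ and with $d_i\in\mathcal S$ linearly independent over $\C$.
Taking the coefficient of $(u,v)$ shows that the corresponding entry of $F_{u,v}$ is a $\C$-linear combination of the $\phi_i$.
Also $\tau\in D\otimes K$, so \eqref{eq:ore} holds in $D\otimes K$.

Let $\nu$ be a place of $K$ with local parameter $\pi$, and embed $D\otimes K$ in $D((\pi))$.
Since $D$ is a division ring, the order in $\pi$ of a product is the sum of the orders.
Moreover $\ord\sum_i d_ig_i=\min_i\nu(g_i)$ whenever the $d_i\in D$ are linearly independent over $\C$ and $g_i\in K$.
Expand $s$ in a $\C$-basis of $D$, and fix a nonzero coordinate $s_1\in W^j$, independently of $\nu$ and $\tau$.
By \eqref{eq:rr} and \eqref{eq:ore},
\[
\nu(\phi_is_1)\ \ge\ \ord\tau+\ord s\ =\ \ord(\tau s)\ \ge\ -j\,\mathfrak D(\nu).
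\]
This holds at every place, so every $\phi_i$ lies in $s_1^{-1}\mathcal L(j\mathfrak D)$.
By \eqref{eq:rr} we may take $\beta(n,e)=J2^M+1$.
\end{proof}

\running
Take $e=1$ and $X_a=X_b=1$.
For $\Theta=\{a,b\}$, every $F_{u,v}$ is either $2z/(1-4z^2)$ or $4z^2/(1-4z^2)$.
For $\Theta=\{a\}$, the series with $u=b^k$ and $v=b$ begins at $z^k$, so the span has infinite dimension.

\begin{corollary}\label{cor:algebraic}
From $G$ and $\ell$ one can compute an integer $B_0(\ell)$ with the following property.
If $L$ is regular and $g$ is homogeneous of degree between $1$ and $\ell$, then for every $B\ge B_0(\ell)$ the matrix $\mu(g)^B$ is a linear combination of $\mu(g)^0,\dots,\mu(g)^{B-1}$.
\end{corollary}

\begin{proof}
First let the $X_a$ be arbitrary, and define $\mathbf A$ as above.
Let $\mathcal R$ be the span of the rows $\lambda\mu(u)\otimes x$ with $u\neq\eps$ and $x\in\C^e$.
Let $\mathcal C$ be the span of the columns $\mu(v)\gamma\otimes x$ with $v\neq\eps$.
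By minimality of the representation, $\mathbf A$ maps every row into $\mathcal R$ and every column into $\mathcal C$.

By \eqref{eq:resolvent} and Theorem~\ref{thm:completions}, the sequences $(\xi\mathbf A^k\eta)_{k\ge1}$ with $\xi\in\mathcal R$ and $\eta\in\mathcal C$ span a space of dimension at most $\beta(n,e)$.
This space is closed under the shift, since $\xi\mathbf A\in\mathcal R$.
If $\chi$ is the characteristic polynomial of the shift, then $\xi\mathbf A\chi(\mathbf A)\eta=0$ for all such $\xi$ and $\eta$, and hence $\mathbf A^3\chi(\mathbf A)=0$.
So $\mathbf A$ satisfies a monic polynomial of degree at most $\beta(n,e)+3$.

Now let $g=\sum_{|w|=k}g_ww$, and index the rows and columns of the $X_a$ by the words of length less than $k$.
Put $X_a[x,xa]=1$ if $|x|<k-1$ and $X_a[x,\eps]=g_{xa}$ if $|x|=k-1$, and let all other entries be zero.
The $(\eps,\eps)$ block of $\mathbf A^{ki}$ is then $\mu(g)^i$.
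So the powers of $\mu(g)$ span a space of dimension at most $\beta(n,e)+3$, where $e$ is the number of indices.
We let $B_0(\ell)$ be the largest of these bounds over $k\le\ell$.
\end{proof}

\section{A Generic Regularity Test}\label{sec:generic}

We keep the grammar $G$ of the previous section.
Corollary~\ref{cor:algebraic} lets us shorten any word that contains a high power of a short word.
The following classical lemma describes the other words.

\begin{lemma}[Shirshov~\cite{shirshov}; see {\cite[Sec.~7.1]{lothaire}}]\label{lem:shirshov}
For all $k\ge1$, $N\ge2$, and $B\ge2N$ there is an $H\ge N$ such that every word of length $H$ over an ordered alphabet of $k$ letters has a factor of one of two kinds:
\begin{enumerate}
\item $u^B$, where $1\le|u|\le N$;
\item $x_1\cdots x_N$, where the $x_i$ are nonempty and $x_{\sigma(1)}\cdots x_{\sigma(N)}$ is lexicographically smaller than $x_1\cdots x_N$ for every $\sigma\neq\mathrm{id}$.
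\end{enumerate}
\end{lemma}

The least such $H$ can be computed by exhaustive search.
We will apply the lemma several times, to alphabets whose letters are themselves polynomials.

\begin{definition}\label{def:reduction}
Let $\Gamma$ be a finite nonempty ordered family of homogeneous polynomials, each with an assigned positive degree.
We regard $\Gamma$ as an alphabet, and let a $\Gamma$-word also stand for the product of its letters.
Given $N\ge2$, let $\ell$ be $N$ times the largest degree in $\Gamma$, let $B=\max(2N,B_0(\ell))$, and let $H$ be given by Lemma~\ref{lem:shirshov} for $k=|\Gamma|$.
The \emph{$N$-reduction} of $\Gamma$ is the pair $(\Pi,\Gamma')$ defined as follows:
\begin{itemize}
\item $\Pi$ is the set of $\Gamma$-words of length at most $H$;
\item $\Gamma'$ is the family of all $g_0\,s_N(x_1,\dots,x_N)\,y$, where $g_0\in\Gamma$, the $x_i$ are nonempty $\Gamma$-words, $y$ is a $\Gamma$-word, and $x_1\cdots x_Ny$ has length at most $H$.
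\end{itemize}
\end{definition}

The members of $\Gamma'$ are again homogeneous.
The reduction can be computed from $G$, $\Gamma$, and $N$, whether or not $L$ is regular.

\begin{lemma}\label{lem:reduction}
If $L$ is regular, then $\mu(\Gamma^*)\subseteq\spn\mu(\Pi\,\Gamma'^*)$.
\end{lemma}

\begin{proof}
Write $\mathcal W$ for the span on the right.
It is closed under right multiplication by $\mu(\Gamma')$.
We show that $\mu(x)\in\mathcal W$ for each $\Gamma$-word $x$, by induction on length and then on lexicographic order.

If $|x|\le H$ then $x\in\Pi$.
Otherwise we apply Lemma~\ref{lem:shirshov} to the last $H$ letters of $x$.
If they contain a factor $u^B$ with $1\le|u|\le N$, then by Corollary~\ref{cor:algebraic} the matrix $\mu(x)$ is a linear combination of images of shorter $\Gamma$-words.
In the remaining case we have $x=x'g_0x_1\cdots x_Ny$ with a factor of the second kind, and
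\[
x=x'\cdot g_0\,s_N(x_1,\dots,x_N)\,y\;-\sum_{\sigma\neq\mathrm{id}}\sgn(\sigma)\,x'g_0x_{\sigma(1)}\cdots x_{\sigma(N)}y .
\]
The image of the first term lies in $\mathcal W$, because $x'$ is shorter than $x$ and the other factor is in $\Gamma'$.
The remaining words have the same length as $x$ and are lexicographically smaller.
\end{proof}

A \emph{reduction chain} is a sequence $\Gamma_0=\Sigma,\Gamma_1,\dots,\Gamma_d$ in which each $(\Pi_i,\Gamma_i)$ is the $N_i$-reduction of $\Gamma_{i-1}$ for some $N_i$.

\begin{theorem}\label{thm:generic}
Suppose we are given $G$, a reduction chain, and an integer $\kappa$ such that $\rk(g)\le\kappa$ for all $g\in\Gamma_d$.
If $L$ is regular, then
\[
\rk(\eps)\ \le\ r_{\max}:=|\Pi_1|\cdots|\Pi_d|+\kappa\,|\Gamma_d| .
\]
Consequently, we can decide whether $L$ is regular, and if so construct a DFA for $L$ with at most $2^{r_{\max}}$ states.
\end{theorem}

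\begin{proof}
Suppose $L$ is regular.
Applying Lemma~\ref{lem:reduction} $d$ times gives $\mu(\Sigma^*)\subseteq\spn\mu(\Pi_1\cdots\Pi_d\,\Gamma_d^*)$.
So every row $\lambda\mu(w)$ lies in the sum of the span of $\lambda\mu(\Pi_1\cdots\Pi_d)$ and the row spaces of the $\mu(g)$ with $g\in\Gamma_d$.
Each of these row spaces has dimension $\rk(g)\le\kappa$.
Since the rows $\lambda\mu(w)$ span a space of dimension $\rk(\eps)$, the bound follows.

To decide regularity, enumerate the DFAs with at most $2^{r_{\max}}$ states, and compare each with $L$ using Proposition~\ref{prop:equal}, treating the empty word separately.
If none is equivalent, then $L$ is not regular.
\end{proof}

The test does not ask that the standard polynomial vanish.
It is enough that finitely many of its values have bounded rank.
We next show that counter automata have this property.

\section{Counter Automata}\label{sec:counters}

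Fix an unambiguous automaton with $m$ states and $d$ nested counters.
While a counter stays far from zero, the automaton only adds to it and subtracts from it, and these operations commute.
So the standard polynomial should cancel all paths except those on which that counter is small at some point.
We make this precise for the last counter, and then repeat the argument for each of the others in turn.

\running
At positive counter values and for $\Theta=\{a\}$, the letters act as
\[
a\mapsto\begin{pmatrix}t&1\\0&t^{-1}\end{pmatrix},\qquad
b\mapsto\begin{pmatrix}t&0\\0&t^{-1}\end{pmatrix},
\]
where the exponent of $t$ records the change in the counter.
These matrices do not commute, but $s_4$ vanishes on their products.
A value of $s_4$ therefore acts as zero on all but finitely many configurations.

\subsection{Paths and Ranks}

Call a configuration \emph{reachable} if some path leads to it from the initial one, \emph{co-reachable} if some path leads from it to an accepting one, and \emph{useful} if both hold.
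Unambiguity gives the following fact.
\begin{quote}
(U)\quad If $c$ is reachable and $c'$ is co-reachable, then at most one path from $c$ to $c'$ has a given label.
\end{quote}
For $w\neq\eps$ and useful $c,c'$, let $\mathbf n_w(c,c')\in\{0,1\}$ be the number of paths from $c$ to $c'$ with label $w$ whose last transition reads a letter.
Extend this linearly to a matrix $\mathbf n_g$ for each polynomial $g$ without constant term.
Cutting paths just after a letter shows that $\mathbf n_{gg'}=\mathbf n_g\mathbf n_{g'}$.
By (U), each entry of this product is a sum with finitely many nonzero terms.

\begin{lemma}\label{lem:rank}
For every polynomial $g$ without constant term, $\rk(g)\le\rank\mathbf n_g$.
\end{lemma}

\begin{proof}
Cut an accepting run on $uwv$ just after the last letter of $u$ (at its start if $u=\eps$), and just after the last letter of $w$.
This gives
\[
f(uwv)=\sum_{c,c'}\alpha_u(c)\,\mathbf n_w(c,c')\,\omega_v(c'),
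\]
where $c,c'$ are useful and $\alpha_u(c),\omega_v(c')\in\{0,1\}$ count the first and last parts.
For finitely many $u$ and $v$, and the finitely many $w$ occurring in $g$, only finitely many pairs $(c,c')$ contribute.
So every finite submatrix of $(f(ugv))_{u,v}$ factors through a finite submatrix of $\mathbf n_g$.
\end{proof}

For $0\le j\le d$, the \emph{$j$-view} of a configuration $(q,h)$ is $(q,h_{j+1},\dots,h_d)$.
Let $j\ge1$.
As long as $h_j>0$, the $j$-view determines which transitions apply, and the counters below $j$ do not change.
A \emph{free path} from one $j$-view to another is a sequence of transitions that leads from the first view to the second, keeping $h_j$ positive, whenever the initial value of $h_j$ is large enough.
Its \emph{effect} is the net change in $h_j$.

Because of $\eps$-moves, a free path with a short label could descend arbitrarily far.
The next lemma shows that unambiguity prevents this.

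\begin{lemma}\label{lem:free}
Let $j\ge1$, $k=m(\ell+1)$, and $\theta=2k^2+1$.
Let $c=(q,h)$ be reachable and $c'=(q',h')$ co-reachable, with $h_j,h'_j\ge\theta$ and $h_i=h'_i$ for $i<j$.
Consider a free path from the $j$-view of $c$ to that of $c'$, with effect $h'_j-h_j$ and a label of length at most $\ell$.
Started in $c$, this path keeps counter $j$ positive, and so it leads to $c'$.
\end{lemma}

\begin{proof}
Fix the label, and consider all free paths with this label, these views, and this effect.
Follow counter $j$ along such a path from the value $h_j$, allowing it to range over $\Z$.
Put $h^*=\min(h_j,h'_j)$, and define the \emph{depth} of the path as $h^*$ minus the least value attained.
It suffices to show that no such path has depth greater than $k^2$.

Suppose one does, and take a shortest one.
Fix a moment at which the counter is least.
For each of the $k^2+1$ values $v=h^*-k^2,\dots,h^*$, mark the last earlier moment and the first later moment at which the counter equals $v$.
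Counter $j$ is decremented just after the first mark and incremented just before the second.
So the counters above $j$ are zero at both marks.

At each mark, record the state and the number of letters read so far.
There are at most $k$ possible records, so two values $v>v'$ have the same record on the way down and the same record on the way up.
Delete the descent from $v$ to $v'$ and the ascent from $v'$ to $v$.
Neither reads a letter, so we obtain a shorter free path with the same label, views, and effect.
Its depth is smaller by at most $v-v'\le k^2$.

By minimality the new path has depth at most $k^2$, so the original has depth at most $2k^2<\theta$.
Hence both keep counter $j$ positive, and both lead from $c$ to $c'$.
This contradicts (U).
\end{proof}

\subsection{Anchors}

To repeat the cancellation, we need a description of the paths that survive it.

\begin{definition}
A \emph{$j$-pattern} is a finite sequence of \emph{items}, each of one of three kinds:
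\begin{itemize}
\item a \emph{test}, which is a set of $j$-views;
\item a \emph{step}, which is a set of pairs ($j$-view, transition) whose transitions share one label;
\item a \emph{loop}, which is a set of pairs ($j$-view, $\eps$-transition).
\end{itemize}
A \emph{match} is a path together with a division into consecutive parts, one for each item.
A test takes an empty part, at a configuration whose $j$-view is in the test.
A step takes exactly one transition, and a loop takes any number of transitions.
Each such transition, paired with the $j$-view of the configuration where it starts, must belong to the item.
The pattern is \emph{anchored} if it has a distinguished test, the \emph{anchor}, consisting of a single $j$-view.
\end{definition}

All matches of a pattern $X$ have the same label, whose length is at most the number of items.
So by (U), the number $\mathbf n_X(c,c')$ of matches between useful configurations $c$ and $c'$ is finite.
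Concatenating patterns multiplies these matrices.
Every $j$-pattern can also be read as a $(j-1)$-pattern, since the $(j-1)$-view determines the $j$-view.

We say that a polynomial $g$ is \emph{$(j,\kappa)$-anchored} if $\mathbf n_g$ is a linear combination of at most $\kappa$ matrices $\mathbf n_X$, where each $X$ is an anchored $j$-pattern with at most $\kappa$ items.
The two extreme cases are easy.
\begin{itemize}
\item Every letter $a$ is $(d,\max(m,3))$-anchored.
A $d$-view is just a state.
For each state $q$, take the anchor $\{q\}$, then the loop of all $\eps$-transitions, then the step of all $a$-transitions.
\item If $g$ is $(0,\kappa)$-anchored, then $\rk(g)\le\kappa$.
A $0$-view is a whole configuration, so all matches of an anchored $0$-pattern $X$ pass through one configuration.
Hence $\mathbf n_X$ has rank at most $1$, and Lemma~\ref{lem:rank} applies.
\end{itemize}
Each reduction takes us one level from the first case towards the second.

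\begin{lemma}\label{lem:step}
Let $j\ge1$, and suppose every member of $\Gamma$ is $(j,\kappa)$-anchored.
Let $N=2\kappa|\Gamma|$, and let $(\Pi,\Gamma')$ be the $N$-reduction of $\Gamma$.
Then every member of $\Gamma'$ is $(j-1,\kappa')$-anchored, for a computable $\kappa'$.
\end{lemma}

\begin{proof}
Let $\mathcal X$ be the set of anchored patterns used for the members of $\Gamma$, so that $|\mathcal X|\le\kappa|\Gamma|$.
Let $H$ be as in Definition~\ref{def:reduction}, put $\ell=\kappa(H+1)$, and take $\theta$ from Lemma~\ref{lem:free}.

Consider $g=g_0s_N(x_1,\dots,x_N)y\in\Gamma'$.
By multilinearity, $\mathbf n_g$ is a linear combination of at most $\kappa^{H+1}$ sums of the form
\begin{equation}\label{eq:alt}
\sum_\sigma\sgn(\sigma)\,\mathbf n_{\Omega_\sigma},\qquad
\Omega_\sigma=X_0\,\xi_{\sigma(1)}\cdots\xi_{\sigma(N)}\,\eta .
\end{equation}
Here $X_0\in\mathcal X$, the $\xi_i$ are nonempty sequences of patterns from $\mathcal X$, and $\eta$ is a possibly empty such sequence.
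Each $\Omega_\sigma$ has at most $\ell$ items.

The \emph{core} of $\Omega_\sigma$, or of a match of it, is the portion from the anchor of $X_0$ to the anchor of the last pattern of $\xi_{\sigma(N)}$.
Call a match \emph{high} if counter $j$ is at least $\theta$ at both ends of the core and positive throughout the core.
Call it \emph{low} otherwise.

\smallskip\noindent\emph{The high matches cancel in \eqref{eq:alt}.}
The functions $\Z\to\N\cup\{\infty\}$ form a commutative semiring under addition and convolution, with $0\cdot\infty=0$.
For $X\in\mathcal X$, define an $\mathcal X\times\mathcal X$ matrix $Z_X$ over this semiring, which is zero outside column $X$.
To define the entry $Z_X[X',X]$, take the items of $X'$ after its anchor, followed by the items of $X$ before its anchor.
The value of the entry at $\Delta$ is the number of matches of these items by free paths of effect $\Delta$ that lead from the anchor of $X'$ to the anchor of $X$.
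This is well defined because the items depend only on $j$-views.

Let $Z_\sigma$ be the product of these matrices along $\xi_{\sigma(1)}\cdots\xi_{\sigma(N)}$.
If $X$ is the last pattern of $\xi_{\sigma(N)}$, then $Z_\sigma[X_0,X](\Delta)$ counts the matches of the core by free paths of effect $\Delta$.
Otherwise it is zero.

Now fix useful $c$ and $c'$.
Fix also a pattern $X\in\mathcal X$, and configurations $c_1,c_2$ in which counter $j$ is at least $\theta$ and whose $j$-views are the anchors of $X_0$ and $X$.
Consider the high matches of $\Omega_\sigma$ from $c$ to $c'$ for which the last pattern of $\xi_{\sigma(N)}$ is $X$ and the core runs from $c_1$ to $c_2$.
Their number is a product $a\,z_\sigma\,b$, where:
\begin{itemize}
\item $a$ counts the matches, from $c$ to $c_1$, of the items of $X_0$ before its anchor;
\item $z_\sigma$ counts the matches of the core from $c_1$ to $c_2$ that keep counter $j$ positive, and is zero if $\xi_{\sigma(N)}$ does not end in $X$;
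\item $b$ counts the matches, from $c_2$ to $c'$, of the items of $X$ after its anchor followed by $\eta$.
\end{itemize}
The numbers $a$ and $b$ do not depend on $\sigma$.

Suppose the product is nonzero for some $\sigma$.
Then $a$ and $b$ are finite, $c_1$ is reachable, $c_2$ is co-reachable, and $c_1,c_2$ agree on the counters below $j$.
Let $\Delta$ be the change in counter $j$ from $c_1$ to $c_2$.
By Lemma~\ref{lem:free} we have $z_\sigma=Z_\sigma[X_0,X](\Delta)$ for every $\sigma$, and by (U) these numbers are finite.
Proposition~\ref{prop:al} now gives $\sum_\sigma\sgn(\sigma)z_\sigma=0$.
Summing over $X$, $c_1$, and $c_2$ shows that the high matches contribute nothing to \eqref{eq:alt}.

\smallskip\noindent\emph{The low matches are anchored at level $j-1$.}
Read $\Omega_\sigma$ as a $(j-1)$-pattern, so that its items can refer to counter $j$.
We divide its low matches into three groups.
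\begin{enumerate}
\item Counter $j$ has a value $v<\theta$ at the start of the core.
For each $v$, we add the condition $h_j=v$ to the test there.
That test becomes a single $(j-1)$-view, and we take it as the anchor.

\item Counter $j$ is at least $\theta$ at the start of the core, and has a value $v<\theta$ at its end.
For each $v$, we add these conditions to the two tests and take the second as the anchor.

\item Counter $j$ is at least $\theta$ at both ends of the core, and is zero somewhere inside it.
Consider the first transition in the core that makes it zero.
After this transition the $(j-1)$-view is $(q,0,\dots,0)$ for some state $q$.
For each $q$, and each step or loop of the core that could contain the transition, we build a pattern as follows.
We add $h_j\ge\theta$ to the tests at both ends of the core.
We restrict the earlier steps and loops of the core to the pairs that leave $h_j$ positive.
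If the chosen item is a step, we restrict it to the pairs that make $h_j$ zero, and follow it by the anchor $\{(q,0,\dots,0)\}$.
If it is a loop, we replace it by four items: the loop restricted to the pairs that leave $h_j$ positive, a step consisting of its pairs that make $h_j$ zero, this anchor, and the original loop.
\end{enumerate}
This yields at most $2\theta+m\ell$ anchored $(j-1)$-patterns, each with at most $\ell+3$ items.
Taken together, their matches correspond bijectively to the low matches of $\Omega_\sigma$.
So we may take $\kappa'=\kappa^{H+1}N!\,(2\theta+m\ell)$, which is at least $\ell+3$.
\end{proof}

We can now instantiate the generic test.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Compute an unambiguous grammar $G$ in Chomsky normal form for the nonempty words accepted by the automaton.
Put $\Gamma_0=\Sigma$ and $\kappa_0=\max(m,3)$, so that the members of $\Gamma_0$ are $(d,\kappa_0)$-anchored.

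For $i=1,\dots,d$, let $(\Pi_i,\Gamma_i)$ be the $N_i$-reduction of $\Gamma_{i-1}$, where $N_i=2\kappa_{i-1}|\Gamma_{i-1}|$.
By Lemma~\ref{lem:step} we can compute $\kappa_i$ such that the members of $\Gamma_i$ are $(d-i,\kappa_i)$-anchored.
The patterns themselves need not be computed.

The members of $\Gamma_d$ are $(0,\kappa_d)$-anchored, so $\rk(g)\le\kappa_d$ for all $g\in\Gamma_d$.
Theorem~\ref{thm:generic} now decides regularity and constructs a DFA if there is one.
Its bound $r_{\max}$ depends computably on $m$, $d$, $|\Sigma|$, and the number of nonterminals of $G$.
These quantities are bounded by a computable function of the size of the automaton, which gives the last claim.
\end{proof}

\section{Conclusion}

We have shown that regularity is decidable for unambiguous automata with one counter, and with any number of nested counters.
The proof bounds the dimension spanned by the completion counts of an unambiguous grammar, and combines this with a polynomial identity that counter automata satisfy up to bounded rank.
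Table~\ref{tab:summary} places the result among those previously known.

\begin{table}[ht]
\centering
\renewcommand{\arraystretch}{1.2}
\begin{tabular}{l||c|c|c|}
 & \textbf{deterministic} & \textbf{unambiguous} & \textbf{nondeterministic}\\
\hline\hline
\textbf{one counter} & decidable & decidable (Thm.~\ref{thm:main}) & undecidable\\
\hline
\textbf{nested counters} & decidable & decidable (Thm.~\ref{thm:main}) & undecidable\\
\hline
\textbf{pushdown} & decidable & open & undecidable\\
\hline
\end{tabular}
\caption{The regularity problem for different types of storage. The first column is due to Stearns~\cite{stearns}, and the last follows from~\cite{ibarra,greibach}.}
\label{tab:summary}
\end{table}

The main question we leave is the remaining entry of the table.
Sections~\ref{sec:counting} and~\ref{sec:generic} apply to every unambiguous grammar, but Section~\ref{sec:counters} depends on the commutativity of counter updates, which a general stack lacks.
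A second question is the complexity of the problem.
Our bound on the DFA grows by several exponentials with each counter, and we do not expect it to be tight even for one.

\end{document}
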